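\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathsf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Sharp thresholds for multi-level pinning]{Sharp thresholds for multi-level pinning of random walks and self-avoiding paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

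\begin{abstract}
We study a symmetric random walk on $\Z$ that stays non-negative and earns a reward $\e_j\ge0$ at each visit to height $j$. Caputo, Martinelli and Toninelli proved delocalization when $\sum_j(j+1)\e_j$ is small compared with the variance of a step. We locate the transition for arbitrary reward sequences. If the variance is finite, the threshold is governed by the Hardy constant of the sequence, which is within a factor $4$ of $\sup_d(d+1)\sum_{j\ge d}\e_j$, and the constants in our two conditions are optimal for every walk. We also characterize the rewards that change the partition function by a bounded factor only, and we give a criterion that needs no moment assumption. The Hardy constant governs self-avoiding paths with weight $e^{-\beta|\gamma|}$ as well, for every $\beta$ above the critical value. At low temperature we allow a weak self-interaction and find the exact leading order of the threshold, uniformly in the reward sequence.
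\end{abstract}

\maketitle

\section{Introduction and motivations}

A symmetric random walk that is forced to remain non-negative moves away from the origin, unless its visits there are rewarded strongly enough. This is the wetting transition \cite{Fisher,Giacomin,BM}. Caputo, Martinelli and Toninelli \cite{CMT} introduced the multi-level version, in which each height $j\ge0$ carries its own reward $\e_j\ge0$. They considered step distributions $p$ with variance $\sigma^2\le1/2$, with $p(1)\ge c_0\sigma^2/2$, and with a bound on the third moment. They proved delocalization and localization, respectively, when
\begin{equation}\label{old}
\sum_{j\ge0}(j+1)\e_j\le b\sigma^2\qquad\text{and when}\qquad
\sup_{d\ge0}\frac1{d+1}\sum_{j\le d/2}(j+1)^2\e_j\ge a\sigma^2 ,
\end{equation}
for unspecified constants $a,b$. These conditions match for rapidly decaying rewards, but not in general. For example, neither applies to $\e_j=c\sigma^2(j+1)^{-2}$ with $c$ small.

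We close this gap and identify the constants. For a non-negative sequence $v$ on $\Z_+=\{0,1,\dots\}$, put
\[
S(v)=\sum_{j\ge0}(j+1)v_j,\qquad B(v)=\sup_{d\ge0}\,(d+1)\sum_{j\ge d}v_j,\qquad
H(v)=\sup_f\frac{\sum_jv_jf(j)^2}{\|\nabla f\|^2}.
\]
Here $\|\nabla f\|^2=\sum_{j\in\Z}(f(j)-f(j-1))^2$, and $f$ ranges over \emph{test functions}: non-zero, non-negative, finitely supported functions on $\Z$ that vanish outside $\Z_+$. The weighted Hardy inequality \cite{Muck,Miclo} and the elementary bound $f(j)^2\le(j+1)\|\nabla f\|^2$ give
\begin{equation}\label{muck}
B(v)\le H(v)\le4B(v),\qquad H(v)\le S(v).
\end{equation}
Our first result is that, with $v_j=1-e^{-\e_j}$, every symmetric walk is
\[
\text{delocalized if }H(v)\le\kappa,\qquad\text{localized if }H(v)>\sigma^2/2 .
\]
The constant $\kappa\in[p(1),\sigma^2/2]$ is the critical value of $v_0$ in the classical wetting model. Neither constant can be improved for any walk of finite variance. The sum $S$ turns out to answer a different question, namely whether the rewards change the partition function by a bounded factor. Under the first condition in \eqref{old}, that factor was bounded in \cite{CMT} by $O(L)$ for walks of length $L$. We bound it by a constant.

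The conditions on $S$ and $B$ are the counterparts of the criteria of Bargmann \cite{Barg} and Hille \cite{Hille} for Schr\"odinger operators on the half-line; the first analogy is pointed out in \cite{CMT}. Rewards of order $j^{-2}$ were studied in \cite{LN} and, for the simple random walk, by Collet, Dunlop and Huillet \cite{CDH}, who note the lack of a criterion for general sequences. A continuum relative of our bound under a condition on $S$ is due to Holst and Vogt \cite{HV}.

The proofs use the transfer operator, which served in \cite{CMT} for localization only. Delocalization is equivalent to a Hardy inequality for the Dirichlet form of the walk. Spitzer's formula \cite{Spitzer} for the Green function of the half-line then yields the optimal constant, and also the resolvent estimates from which we bound the partition function.

The model in \cite{CMT} was motivated by low-temperature contours, and similar results are proved there for self-avoiding paths with weight $e^{-\beta|\gamma|}$ and $\beta$ large. Ioffe, Shlosman and Toninelli \cite{IST} proved delocalization for self-interacting contours at large $\beta$, when the attraction to the wall decays like $e^{-\alpha\beta(j+1)}$ with $\alpha>1$. We treat arbitrary rewards, for self-avoiding paths at every $\beta$ above the critical value and for weakly self-interacting paths at large $\beta$. In the second regime the threshold is $H(\e)\approx e^{-\beta}$. Like \cite{IST}, we cut the path into irreducible pieces. Unlike \cite{IST}, we only consider a horizontal wall, since our argument relies on reflection symmetry.

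\section{Models and results}

\subsection{Random walks and pinning}
Let $p$ be a symmetric probability on $\Z$ whose support generates $\Z$. Write $\sigma^2\in(0,\infty]$ for its variance and $(X_n)$ for the associated walk. Given $\e=(\e_j)_{j\ge0}$ with $\e_j\ge0$, put $\Phi=\sum_{i=1}^{L-1}\e_{X_i}$ and
\[
Z_L=\Pp_0(X_L=0),\qquad Z_L^{\Phi,+}=\E_0\big[e^\Phi;\ X_1,\dots,X_L\ge0,\ X_L=0\big].
\]
We write $Z_L^+$ when $\e=0$, and $\E_L^+[e^\Phi]=Z_L^{\Phi,+}/Z_L^+$. The free energy is the limit of $L^{-1}\log\E^+_L[e^\Phi]$ along even $L$. The walk is \emph{delocalized} if this limit is zero and \emph{localized} otherwise.

Throughout, $v_j=1-e^{-\e_j}$. Let $\kappa$ be the probability that the walk becomes negative before it returns to $0$. Thus $\kappa^{-1}=\sum_{L\ge0}Z_L^+$, $\kappa>0$ and $\kappa\ge p(1)$. Define
\[
\cE(f)=\sum_{k\ge1}p(k)\sum_{x\in\Z}\big(f(x+k)-f(x)\big)^2,\qquad
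\Lambda(v)=\sup_f\frac{\sum_jv_jf(j)^2}{\cE(f)},
\]
the supremum being over test functions.

\begin{maintheorem}\label{th1}
The walk is delocalized if and only if $\Lambda(v)\le1$, and
\begin{equation}\label{main}
\frac{2}{\sigma^2}\,H(v)\le\Lambda(v)\le\frac1\kappa\,H(v),
\end{equation}
where the first inequality is asserted for $\sigma^2<\infty$. Consequently:
\begin{enumerate}[i)]
\item The walk is localized if $H(v)>\sigma^2/2$, and in particular if $B(v)>\sigma^2/2$.
\item The walk is delocalized if $H(v)\le\kappa$, and in particular if $B(v)\le\kappa/4$ or $S(v)\le\kappa$.
\end{enumerate}
For every $p$ with $\sigma^2<\infty$, the constant $\sigma^2/2$ in i) cannot be decreased. For every $p$, the constant $\kappa$ in the conditions on $H$ and $S$ in ii) cannot be increased.
\end{maintheorem}

For nearest-neighbor walks $\kappa=\sigma^2/2$, so the threshold is exactly $H(v)=\sigma^2/2$. The factor $1/4$ is then optimal too, since $v_j=c/((j+1)(j+2))$ has $B(v)=c$ and $H(v)=4c$. For the simple random walk and $v_j=\mathrm w\,(j+1)^{-2}$ the threshold is $\mathrm w=1/8$, the value suggested by simulations in \cite{CDH}.

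\begin{maincorollary}\label{cor1}
If $\sigma^2<\infty$, then $\lambda\e$ is delocalized for some $\lambda>0$ if and only if $\sum_{j\ge d}\e_j=O(1/d)$. If $\sigma^2\le1/2$ and $p(1)\ge c_0\sigma^2/2$, then the walk is delocalized when $B(\e)\le c_0\sigma^2/8$ and localized when $B(\e)>2\sigma^2/3$.
\end{maincorollary}

\begin{remark}
Summation by parts and over dyadic blocks shows that the supremum in \eqref{old} is comparable to $B(\e)$. So the localization condition of \cite{CMT} is also necessary, up to its constant. Theorem \ref{th1} also shows that a delocalization condition $S(v)\le b\sigma^2$ is valid for a given walk exactly when $\kappa\ge b\sigma^2$. The third moment plays no role.
\end{remark}

The next result concerns the size of the partition function in the delocalized phase. The assumption $p(0)\ge1/2$ is automatic when $\sigma^2\le1/2$.

\begin{maintheorem}\label{th2}
Suppose that $p(0)\ge1/2$ and $\sigma^2<\infty$. There is an absolute constant $C$ such that the following hold.
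\begin{enumerate}[i)]
\item If $S(v)\le\rho\kappa$ with $\rho<1$, then $\E^+_L[e^\Phi]\le C(\sigma^2/\kappa)^{3/2}(1-\rho)^{-2}$ for all $L$.
\item If $B(v)\le\alpha(1-\alpha)\kappa$ with $0<\alpha\le1/2$, then $\E^+_L[e^\Phi]\le C(\sigma^2/\kappa)^{3/2}(1+\kappa L)^{\alpha}$ for all $L$.
\item The sequence $\E_L^+[e^\Phi]$ is bounded if and only if $S(v)<\infty$ and $\Lambda(v)<1$.
\end{enumerate}
\end{maintheorem}

The two sides of \eqref{main} are far apart when $\kappa\ll\sigma^2$. In complete generality, the threshold can still be found up to absolute constants by examining one scale at a time. Put
\[
h(r)=\sum_{k\in\Z}p(k)\min\{1,k^2/r^2\},\qquad I_r=\{r-1,\dots,2r-2\},
\]
and for $r\in\{1,2,4,\dots\}$ define
\[
\Lambda_r(v)=\sup_{f\in\ell^2(\Z)\setminus\{0\}}\frac{\sum_{j\in I_r}v_jf(j)^2}{\cE(f)+h(r)\|f\|^2}.
\]
The wall does not enter this definition. If $\hat p$ is the characteristic function of $p$, then $\Lambda_r(v)$ is the largest eigenvalue of the $r\times r$ matrix
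\[
\frac{\sqrt{v_iv_j}}{2\pi}\int_{-\pi}^\pi\frac{\cos((i-j)\theta)}{1-\hat p(\theta)+h(r)}\,d\theta,\qquad i,j\in I_r .
\]

\begin{maintheorem}\label{th3}
There is an absolute constant $C$ such that, for all $p$ and $\e$,
\[
\tfrac14\sup_r\Lambda_r(v)\le\Lambda(v)\le C\sup_r\Lambda_r(v).
\]
If $\e$ is non-increasing, then
\[
\frac1{256}\,\sup_{j\ge0}\frac{v_j}{h(j+1)}\le\Lambda(v)\le32\,\sup_{j\ge0}\frac{v_j}{h(j+1)} .
\]
\end{maintheorem}

\subsection{Self-avoiding lattice paths interacting with a wall}
A \emph{path} is a self-avoiding nearest-neighbor path $\gamma$ in $\Z^2$, and $|\gamma|$ is its number of edges. Let $e^{\beta_c}$ be the connective constant of $\Z^2$. For a rectangle $A\subset\Z^2$, let $d(A)$ be the larger of its numbers of rows and columns. Let $\gamma_A$ be the graph formed by the vertices and edges of $\gamma$ inside $A$. The weight of $\gamma$ is
\[
\exp\Big(-\beta|\gamma|+\sum_{A:\,A\cap\gamma\ne\emptyset}\Psi(A,\gamma_A)\Big),
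\qquad\text{where }|\Psi(A,\cdot)|\le\delta^{\,d(A)} .
\]
We assume that $\Psi$ is invariant under translations and under the reflections in the two axes. We consider two cases:
\begin{enumerate}[(I)]
\item $\Psi=0$ and $\beta>\beta_c$;
\item $\beta\ge\beta_0$ and $0\le\delta\le\delta_0$, for suitable absolute constants $\beta_0,\delta_0>0$.
\end{enumerate}
The model of \cite{CMT} is case (II) with $\delta=0$.

For $L\ge2$, let $\cZ_L$ be the total weight of the paths from $(1,0)$ to $(L,0)$. Let $\cZ_L^{\Phi,+}$ be the sum restricted to paths with non-negative heights, with the extra factor $e^{\Phi(\gamma)}$, where $\Phi(\gamma)=\sum_{(i,j)\in\gamma}\e_j$. Define $\cZ_L^+$ and $\E_L^+[e^\Phi]$ as before. The path is \emph{delocalized} if $L^{-1}\log\E_L^+[e^\Phi]\to0$, and \emph{localized} if the lower limit is positive. The results and proofs are unchanged if, as in \cite{CMT}, only vertices with $1<i<L$ are rewarded.

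\begin{maintheorem}\label{th4}
In both cases there are constants $0<b\le a<\infty$ and $c,C>0$, independent of $\e$ and $L$, with the following properties.
\begin{enumerate}[i)]
\item If $H(\e)>a$, the path is localized. If $\sum_{j\le d}(j+1)^2\e_j\ge6a(d+1)$ for some $d$, then
\[
\liminf_{L\to\infty}L^{-1}\log\E^+_L[e^\Phi]\ge c\,e^{-\beta}(d+1)^{-2}.
\]
\item If $H(\e)\le b$, the path is delocalized. If $H(\e)\le\rho b$ with $\rho<1$, then
\[
\cZ_L^{\Phi,+}\le C(1-\rho)^{-1}(1+e^{-\beta}L)^{-1/2}\,\cZ_L .
\]
\item If $S(\e)\le\rho b$ with $\rho<1$, then $\E_L^+[e^\Phi]\le C(1-\rho)^{-2}$.
\end{enumerate}
In case (II) the constants $c,C$ are absolute, and both $a$ and $b$ equal $e^{-\beta}\big(1+O(\delta+e^{-\beta})\big)$.
\end{maintheorem}

Combining this with \eqref{muck} gives the following.

\begin{maincorollary}\label{cor2}
Let $\e\neq0$, and let $\lambda_c$ be the supremum of the $\lambda\ge0$ for which $\lambda\e$ is delocalized. In both cases, $\lambda_c>0$ if and only if $\sum_{j\ge d}\e_j=O(1/d)$. In case (II), uniformly in $\e$,
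\[
\lambda_c=\frac{e^{-\beta}}{H(\e)}\big(1+O(\delta+e^{-\beta})\big).
\]
\end{maincorollary}

\begin{remark}
In case (II), suppose that $\Psi(A,\cdot)$ is modified arbitrarily, subject to the same bound, for the rectangles that meet the negative half-plane. The weight of a non-negative path then changes by a factor between $e^{-\Phi}$ and $e^\Phi$, where $\e_j=4\sum_{d\ge j+2}d^3\delta^d$. Here $S(\e)=O(\delta^2)$. By iii) and Jensen's inequality, $\cZ_L^+$ changes by a bounded factor whenever $\delta^2e^\beta$ is small. For $\delta=e^{-\chi\beta}$ and $\beta$ large, this corresponds to the condition $\chi>1/2$ of \cite{IST}.
\end{remark}

\section{Random walks}

Matrices are indexed by $\Z_+$, and inequalities between them are entrywise. Sequences are identified with diagonal matrices. Norms and scalar products are those of $\ell^2$, and $\ee_x$ is the unit vector at $x$. We use the following consequence of the Perron--Frobenius theorem, applied to finite truncations. If $T$ is a symmetric, irreducible matrix with non-negative entries, then
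\begin{equation}\label{PF}
\lim_{n\to\infty}T^{2n}(0,0)^{1/2n}=\|T\|=\sup_f\frac{\la f,Tf\ra}{\|f\|^2}\in(0,\infty],
\end{equation}
the supremum being over test functions.

\subsection{The Green function}
Let $P(x,y)=p(y-x)$ for $x,y\ge0$. This matrix is irreducible, since the steps of any trajectory can be reordered so that the upward ones come first. Moreover $\cE(f)=\|f\|^2-\la f,Pf\ra$ for test functions. For $0<z\le1$ put
\[
G_z=\sum_{n\ge0}z^nP^n,\qquad \kappa_z=1/G_z(0,0),\qquad u^z_k=\E_k[z^\tau;X_\tau=0]\le1,
\]
where $\tau=\inf\{n\ge0:X_n\le0\}$. We drop $z$ when $z=1$. For $z<1$, put $\ell_z=\sum_{k\ge0}u_k^z$ and $g_z(k)=\sum_nz^n\Pp_0(X_n=k)$. The first identity below is Spitzer's formula \cite[\S19]{Spitzer}.

\begin{lemma}\label{green}
For $0<z\le1$,
\begin{equation}\label{spitzer}
G_z(x,y)=\frac1{\kappa_z}\sum_{k=0}^{x\wedge y}u^z_{x-k}u^z_{y-k}\le\frac{x\wedge y+1}{\kappa}.
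\end{equation}
For $z<1$ and $j\ge0$ we have $\ell_z^2=\kappa_z/(1-z)$ and $g_z(j)=\kappa_z^{-1}\sum_iu^z_iu^z_{i+j}$, and
\begin{gather}
\|G_z\ee_0\|^2=G_z(0,0)\,g_z(0)\le(1-z)^{-2}\ell_z^{-3},\label{l2}\\
\|G_z\ee_j\|\le\min\{j+1,\ell_z\}\,\|G_z\ee_0\|.\label{l2j}
\end{gather}
\end{lemma}

\begin{proof}
Cut a non-negative trajectory from $x$ to $y$ at the first time it attains its minimum $k$. This gives $G_z(x,y)=\sum_ku^z_{x-k}G_z(0,y-k)$. Taking $y=0$ and using symmetry, we get $G_z(0,x)=u_x^z/\kappa_z$, and \eqref{spitzer} follows.

As $x\to\infty$, we have $\sum_yG_z(x,y)\to(1-z)^{-1}$ and $G_z(x,x+j)\to g_z(j)$. This gives the formulas for $\ell_z$ and $g_z$. Next, $\|G_z\ee_0\|^2=\kappa_z^{-2}\sum_k(u^z_k)^2\le\kappa_z^{-2}\ell_z$, which is \eqref{l2}. Finally, \eqref{spitzer} expresses $G_z\ee_j$ as a combination of shifts of $G_z\ee_0$ with coefficients $u_0^z,\dots,u_j^z$. This proves \eqref{l2j}.
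\end{proof}

Since $\ell_z\ge1$ and $\kappa_z\ge\kappa$, we have
\begin{equation}\label{ell}
\ell_z^2\ge\tfrac12(1+\kappa L)\quad\text{and}\quad z^L\ge e^{-1}\qquad\text{for }z=L/(L+1).
\end{equation}
The left side of \eqref{l2} equals $\sum_n(n+1)z^nZ_n^+$. Comparing coefficients gives the classical identity
\begin{equation}\label{SA}
(L+1)Z_L^+=\sum_{k=0}^LZ_k^+Z_{L-k},
\end{equation}
and hence $\kappa=\exp(-\sum_{n\ge1}Z_n/n)$. The sequence $(u_k)$ is the renewal sequence of the strict ladder heights. Their law is aperiodic, since it charges each $k>0$ with $p(k)>0$. If $\sigma^2<\infty$, their mean is $\sigma/\sqrt{2\kappa}$ \cite[XVIII.5]{Feller}. So the renewal theorem gives
\begin{equation}\label{ren}
\lim_{k\to\infty}u_k=\sqrt{2\kappa}/\sigma .
\end{equation}

\begin{lemma}\label{pert}
Let $D$ be a matrix with non-negative entries. Put $R_z=\sum_{k\ge0}(G_zD)^kG_z$ and $R=R_1$. Then, for $z<1$,
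\[
\|R_z\ee_x\|\le\Gamma_z(x)\|G_z\ee_0\|,\qquad
\Gamma_z(x):=x+1+\sum_j\min\{j+1,\ell_z\}\,(DR)(j,x).
\]
If $\sum_{j,y}(j+1)D(j,y)\le\rho\kappa$ with $\rho<1$, then for all $x,y$,
\[
R(y,x)\le\frac{x+1}{(1-\rho)\kappa},\qquad\Gamma_z(x)\le\frac{x+1}{1-\rho}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{l2j} to $R_z\ee_x=G_z\ee_x+\sum_j(DR_z)(j,x)\,G_z\ee_j$. Under the extra assumption, \eqref{spitzer} shows that the rows of $GD$ have sums at most $\rho$, and that $G(\cdot,x)\le(x+1)/\kappa$. This gives the bound on $R$, and the bound on $\Gamma_z$ follows from it.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Let $T=e^{\e/2}Pe^{\e/2}$, so that $Z_L^{\Phi,+}=e^{-\e_0}T^L(0,0)$. Testing on indicators of long intervals shows that $\|P\|=1$. By \eqref{PF}, the free energy is $\log\|T\|$. It vanishes if and only if $\la f,Pf\ra\le\sum_je^{-\e_j}f(j)^2$ for all test functions, which says that $\Lambda(v)\le1$.

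By the Cauchy--Schwarz inequality, $\sum_x(f(x+k)-f(x))^2\le k^2\|\nabla f\|^2$. Therefore
\begin{equation}\label{forms}
p(1)\|\nabla f\|^2\le\cE(f)\le\tfrac12\sigma^2\|\nabla f\|^2,
\end{equation}
which gives the first inequality in \eqref{main}.

For the second we use the Birman--Schwinger principle. For $z<1$ the operator $1-zP$ is positive and invertible. Hence the supremum of $\la f,vf\ra/\la f,(1-zP)f\ra$ over test functions is $\|v^{1/2}G_zv^{1/2}\|$. Both quantities increase with $z$, and in the limit we get
\begin{equation}\label{BS}
\Lambda(v)=\|v^{1/2}Gv^{1/2}\|.
\end{equation}
Put $G^\circ(x,y)=x\wedge y+1$. The simple random walk has $\cE(f)=\frac12\|\nabla f\|^2$ and $G=2G^\circ$, so \eqref{BS} gives $H(v)=\|v^{1/2}G^\circ v^{1/2}\|$. For a general walk, $G\le G^\circ/\kappa$ by \eqref{spitzer}. This proves \eqref{main}, and i) and ii) follow from \eqref{muck}.

For optimality, let $v$ be supported on a single level $j$. Then $B(v)=H(v)=S(v)=(j+1)v_j$ and $\Lambda(v)=v_jG(j,j)$. So the critical value of $H(v)$ is $(j+1)/G(j,j)$. This equals $\kappa$ for $j=0$. By \eqref{spitzer} and \eqref{ren}, it tends to $\sigma^2/2$ as $j\to\infty$. \qed

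\begin{proof}[Proof of Corollary \ref{cor1}]
We have $v\le\e$, and $B(v)$ is finite if and only if $B(\e)$ is. This gives the first claim and the delocalization part of the second. If the walk is delocalized and $\sigma^2\le1/2$, then $v_j\le B(v)\le\sigma^2/2\le1/4$. Hence $\e_j\le\frac43v_j$ and $B(\e)\le\frac23\sigma^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
We first bound $Z_L^+$ from below. We have $\hat p(\theta)\ge\max\{0,1-\sigma^2\theta^2/2\}$. Integrating $\hat p^{\,n}$ over $|\theta|\le(1+\sigma^2n)^{-1/2}$ gives $Z_n\ge c(1+\sigma^2n)^{-1/2}$. Also $Z_k^+\ge p(0)^k\ge1-k\sigma^2$, so $\sum_{k\le L}Z_k^+\ge c(L+1)/(1+\sigma^2L)$. By \eqref{SA},
\begin{equation}\label{low}
Z_L^+\ge c(1+\sigma^2L)^{-3/2}\ge c\,(\kappa/\sigma^2)^{3/2}(1+\kappa L)^{-3/2}.
\end{equation}

Now suppose that $\Lambda(v)\le1$, and use Lemma \ref{pert} with $D=v$. Expand $\sum_k(zP+v)^k$. Grouping consecutive factors $zP$ gives $R_z$. Grouping consecutive factors $v$ instead, and using $\sum_kv^k=e^\e$, we obtain
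\begin{equation}\label{RT}
R_z=e^{\e/2}\Big(\sum_nz^nT^n\Big)e^{\e/2}.
\end{equation}
In particular,
\[
\sum_n(n+1)z^nT^n(0,0)=\|(1-zT)^{-1}\ee_0\|^2\le\|R_z\ee_0\|^2 .
\]
Since $p(0)\ge1/2$, the spectrum of $T$ lies in $[0,1]$, so $T^n(0,0)$ is non-increasing in $n$. Take $z=L/(L+1)$ and keep the terms with $n\le L$. By \eqref{l2} and \eqref{ell},
\begin{equation}\label{up}
Z_L^{\Phi,+}\le T^L(0,0)\le2e\,\Gamma_z(0)^2\,\ell_z^{-3}.
\end{equation}

\smallskip\noindent\emph{Proof of i).} Lemma \ref{pert} gives $\Gamma_z(0)\le(1-\rho)^{-1}$. Combine \eqref{up}, \eqref{ell} and \eqref{low}.

\smallskip\noindent\emph{Proof of ii).} For every non-decreasing $\varphi\ge0$ and every $d\ge0$,
\begin{equation}\label{tail}
\sum_{j\ge d}v_j\,\varphi(j+1)\le B(v)\int_{d+1}^\infty\varphi(s)s^{-2}\,ds .
\end{equation}
Indeed, by linearity it suffices to check this for indicators of half-lines. Let $\phi(j)=(j+1)^\alpha$. By \eqref{spitzer} and \eqref{tail},
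\[
(Gv\phi)(x)\le\frac1\kappa\sum_{d=0}^x\sum_{j\ge d}v_j\phi(j)\le\alpha\sum_{d=0}^x(d+1)^{\alpha-1}\le\phi(x)-1+\alpha\le\phi(x)-\tfrac12 .
\]
Iterating gives $\sum_k(Gv)^k1\le2\phi$, and so $R(j,0)\le2\phi(j)/\kappa$. Using \eqref{tail} again,
\[
\Gamma_z(0)\le1+2\alpha(1-\alpha)\int_1^\infty\min\{s,\ell_z\}\,s^{\alpha-2}\,ds=2\ell_z^\alpha-1+2\alpha\le2\ell_z^\alpha .
\]
By \eqref{up} and \eqref{ell}, $Z_L^{\Phi,+}\le C(1+\kappa L)^{\alpha-3/2}$. Now use \eqref{low}.

\smallskip\noindent\emph{Proof of iii).} Put $\mathsf M=v^{1/2}Gv^{1/2}$ and $\varphi_x=v^{1/2}G\ee_x$. If $S(v)<\infty$, then $\varphi_x\in\ell^2$ and $\mathsf M$ is Hilbert--Schmidt, by \eqref{spitzer}. Moreover
\begin{equation}\label{RM}
R(x,y)=G(x,y)+\sum_{k\ge0}\la\varphi_x,\mathsf M^k\varphi_y\ra .
\end{equation}

Suppose that $S(v)<\infty$ and $\Lambda(v)<1$. Then $R$ has finite entries, by \eqref{BS} and \eqref{RM}. Write $v=v'+v''$ with $v',v''\ge0$, where $v'$ has finite support and $S(v'')\le\kappa/2$. If $R''$ corresponds to $D=v''$, then $R=R''+R''v'R$. Lemma \ref{pert}, applied to $R''$, now gives $\sup_yR(y,0)<\infty$. Hence $\Gamma_z(0)$ is bounded in $z$, and we conclude as in i).

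Conversely, suppose that $\E_L^+[e^\Phi]$ is bounded. Then $\Lambda(v)\le1$, and $e^{\e_j}\le2$ because $T(j,j)\le1$. By \eqref{RT}, there is a constant $C'$ such that $R(0,0)\le C'$ and $\|R_z\ee_0\|\le C'\|G_z\ee_0\|$ for all $z<1$. Since $R_z\ge G_zvG_z$, Lemma \ref{green} gives
\[
C'\ge\frac{\la R_z\ee_0,G_z\ee_0\ra}{\|G_z\ee_0\|^2}\ge\sum_jv_j\,\frac{u^z_j}{\kappa_z}\sum_{k=0}^ju^z_{j-k}\frac{g_z(k)}{g_z(0)} .
\]
The walk is recurrent, so $g_z(k)/g_z(0)\to1$ as $z\uparrow1$. Fatou's lemma and \eqref{ren} then give $S(v)<\infty$. So $\mathsf M$ is compact and positive semidefinite. If $\Lambda(v)=1$, it has a non-negative eigenvector with eigenvalue $1$, supported where $v>0$. This vector is not orthogonal to $\varphi_0$, so $R(0,0)=\infty$ by \eqref{RM}, a contradiction. \qed

\subsection{Proof of Theorem \ref{th3}}
We combine a Hardy inequality with weight $h$ and a dyadic cutoff. Continuum Hardy inequalities with such weights appear in \cite{GL}, and the cutoff argument is familiar from the quasi-additivity of capacity \cite{LS}.

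Let $f$ be a test function. Hardy's classical inequality, applied on each residue class modulo $k$, gives
\[
\sum_x\big(f(x+k)-f(x)\big)^2\ge\frac14\sum_{x\ge0}\frac{f(x)^2}{\lceil(x+1)/k\rceil^2}\ge\frac1{16}\sum_{x\ge0}f(x)^2\min\Big\{1,\frac{k^2}{(x+1)^2}\Big\}.
\]
Multiplying by $p(k)$ and summing over $k\ge1$, we get
\begin{equation}\label{hardy}
\sum_{x\ge0}h(x+1)f(x)^2\le32\,\cE(f).
\end{equation}

Let $\chi$ be the continuous function that equals $1$ on $[1,2]$, vanishes outside $(\frac12,4)$, and is linear on the two remaining intervals. Put $\chi_r(x)=\chi((x+1)/r)$. Then $\sum_yp(x-y)(\chi_r(x)-\chi_r(y))^2\le4h(r)$ for every $x$. For any $f\in\ell^2(\Z)$,
\begin{equation}\label{cut}
\cE(\chi_rf)\le\sum_{x,y}p(x-y)\Big[\chi_r(y)^2\big(f(x)-f(y)\big)^2+f(x)^2\big(\chi_r(x)-\chi_r(y)\big)^2\Big].
\end{equation}
The right side is at most $2\cE(f)+4h(r)\|f\|^2$. Testing $\Lambda(v)$ on $\chi_r|f|$ thus gives $\Lambda_r(v)\le4\Lambda(v)$.

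For the converse, let $f$ be a test function. The intervals $I_r$ partition $\Z_+$, so
\[
\sum_jv_jf(j)^2\le\sup_r\Lambda_r(v)\cdot\sum_r\big[\cE(\chi_rf)+h(r)\|\chi_rf\|^2\big].
\]
At each $x$, at most three of the $\chi_r(x)$ are non-zero, and for these $h(r)\le16h(x+1)$. Moreover, for $x\ge0$,
\[
\sum_r\big(\chi_r(x)-\chi_r(y)\big)^2\le C\min\{1,(x-y)^2/(x+1)^2\}.
\]
Indeed, the sum is always at most $6$, and only $r>(x+1)/8$ contribute when $|x-y|\le(x+1)/2$. By \eqref{cut} and \eqref{hardy}, the sum over $r$ in the first display is at most $C\cE(f)$. This proves the first claim.

In the second claim, the upper bound is \eqref{hardy}. For the lower bound, note that $\chi_r$ is supported on at most $4r$ points, so $\cE(\chi_r)\le16rh(r)$. Given $j$, take the largest $r$ with $2r-2\le j$. Then $v\ge v_j$ on $I_r$ and $h(r)\le16h(j+1)$. Testing on $\chi_r$ gives $\Lambda(v)\ge v_j/(256h(j+1))$. \qed

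\section{Self-avoiding paths}

In this section, constants may depend on $\beta$ in case (I) and are absolute in case (II).

\subsection{Decomposition into pieces}
We first make the interaction positive, by the device of Dobrushin and Shlosman used in \cite{IST}. In case (II), put
\[
q=\exp\Big(-\beta-\sum_{A\ni0}\delta^{d(A)}\Big),\qquad
\psi_A=\exp\big(\Psi(A,\gamma_A)+\delta^{d(A)}\,\#(\gamma\cap A)\big)-1 ,
\]
where $\#$ counts vertices. Then $q=e^{-\beta}(1+O(\delta))$ and $0\le\psi_A\le4d(A)^2\delta^{d(A)}$. In case (I), put $q=e^{-\beta}$ and $\psi_A=0$. A path with $N$ vertices has weight $e^\beta q^N\prod_A(1+\psi_A)$. We expand the product. A \emph{decorated path} is a path together with a finite family $\cA$ of rectangles that meet it, and its weight is $W=q^N\prod_{A\in\cA}\psi_A$.

Consider a decorated path from column $i+1$ to column $i+J$, and call $J\ge1$ its \emph{width}. A \emph{cut} is a vertical line between two of these $J$ columns that is crossed by exactly one edge and by no rectangle of $\cA$. The decorated path is \emph{indecomposable} if it has no cut. It is a \emph{crossing} if the path and its rectangles lie in these $J$ columns. A \emph{piece} is an indecomposable crossing. Erasing the edges at the cuts identifies crossings with arbitrary finite sequences of pieces, and $W$ factorizes.

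The following lemma is proved in Appendix \ref{A}. We write $\Q[\,\cdot\,]$ for expectations.

\begin{lemma}\label{pieces}
There are $m\in\mathbb R$ and $\eta>0$ such that $\Q=We^{mJ}$ is a probability on the pieces starting at the origin, and $\Q[e^{\eta N}]\le C$. In case (I), $m>0$. In case (II), $\eta=1$, and the sum of $We^{mJ+N}$ over all indecomposable decorated paths starting at the origin is at most $C$. Moreover, in that case, with $\zeta=\delta+e^{-\beta}$,
\begin{gather*}
qe^m=1-O(\zeta),\qquad\Q[e^N;N\ge2]=O(\zeta),\\
\Q(N-J=1)=2q(1+O(\zeta)),\qquad\Q[e^N;N-J\ge2]=O(q^2).
\end{gather*}
\end{lemma}

Put $t=qe^m\ge c$. An undecorated vertical segment with $k$ edges has probability $tq^k$. Let $Y$ be the vertical displacement of a piece. Let $\Delta\ge0$ be the distance by which the piece descends below the lower of its two endpoints. The law $p$ of $Y$ is symmetric, and we use the notation of Section 3 for it. We have $\kappa\ge p(1)\ge tq$.

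Put $s_0=\frac12\min\{\eta,\beta-\beta_c\}$ in case (I) and $s_0=q$ in case (II). The constants of Theorem \ref{th4} are
\begin{equation}\label{ab}
a=\frac{\sigma^2/2+\Q[N^2;\Delta>0]}{t},\qquad
b=\min\Big\{s_0,\frac{tq}{\Q[N^2e^{s_0N}]}\Big\}.
\end{equation}
Clearly $0<b\le q\le a<\infty$. A piece has at most $N-J$ vertical edges. Hence $|Y|\le N-J$, and $\Delta>0$ forces $N-J\ge2$. In case (II), Lemma \ref{pieces} therefore shows that $\sigma^2/2$, $a$ and $b$ all equal $e^{-\beta}(1+O(\zeta))$. In both cases $\sigma^2\le Cq$.

Write $x+\omega$ for the piece $\omega$ raised by $x$. For $x,y\ge0$ define
\[
K_k(x,y)=\Q\big[e^{\Phi(x+\omega)};\ J=k,\ Y=y-x,\ x+\omega\ge0\big],\qquad K=\sum_kK_k .
\]
These matrices are symmetric, as one sees by reflecting a piece in a vertical line and reversing it. Put $U_0=1$ and
\begin{equation}\label{U}
U_n=\sum_{i\ge1}\ \sum_{k_1+\dots+k_i=n}K_{k_1}\cdots K_{k_i}.
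\end{equation}
Then $e^{-mn}U_n(x,y)$ is the sum of $We^\Phi$ over the non-negative crossings of width $n$ from height $x$ to height $y$.

\subsection{Upper bounds}

\begin{lemma}\label{Ubound}
If $H(\e)\le b$, then $U_n(x,y)\le1$. For $\rho<1$,
\[
\frac{U_n(x,y)}{(x+1)(y+1)}\le
\begin{cases}
C(1-\rho)^{-1}(1+qn)^{-1}&\text{if }H(\e)\le\rho b,\\
C(1-\rho)^{-2}(1+qn)^{-3/2}&\text{if }S(\e)\le\rho b.
\end{cases}
\]
\end{lemma}

\begin{proof}
In all cases $\sup_j\e_j\le H(\e)\le s_0$. Bounding row sums, we get $M:=\sum_kk^3\|K_k\|\le\Q[N^3e^{s_0N}]\le C$. We have $K\le P+D$, where
\[
D(x,y)=\Q\big[e^{\Phi(x+\omega)}-1;\ Y=y-x,\ x+\omega\ge0\big].
\]
If $y_1,\dots,y_N$ are the heights of the vertices of $\omega$, then $e^{\Phi(x+\omega)}-1\le e^{s_0N}\sum_i\e_{x+y_i}$.

Let $f$ be a test function and let $|k|<N$. The restriction of $f(\cdot+k)$ to $\Z_+$ has squared gradient norm at most $N\|\nabla f\|^2$. Hence $\sum_j\e_jf(j+k)^2\le NH(\e)\|\nabla f\|^2$. By the Cauchy--Schwarz inequality and \eqref{ab},
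\[
\la f,Df\ra\le\Q\Big[e^{s_0N}\sum_{i=1}^N\sum_{j\ge0}\e_jf(j-y_i)f(j-y_i+Y)\Big]\le\frac{H(\e)}b\,tq\,\|\nabla f\|^2 .
\]
So if $H(\e)\le\rho b$ with $\rho\le1$, then \eqref{forms} gives
\begin{equation}\label{coer}
\la f,(1-K)f\ra\ge(1-\rho)\,tq\,\|\nabla f\|^2 .
\end{equation}
Thus $\|K\|\le1$, and Lemma \ref{smooth} in Appendix \ref{B} gives $U_n(x,y)\le1$.

Now let $\rho<1$. By density, \eqref{coer} applies to $f=(1-zK)^{-1}\ee_x\ge0$ for $z<1$. This gives
\[
f(x)\ge\la f,(1-K)f\ra\ge(1-\rho)\,tq\,f(x)^2/(x+1).
\]
Letting $z\uparrow1$, we get $\sum_nU_n(x,x)=\sum_iK^i(x,x)\le(x+1)/((1-\rho)tq)$. Together with $U_n(x,x)\le1$, this yields
\[
\sum_{n\le L}(n+1)U_n(x,x)\le C(1-\rho)^{-1}(x+1)L^2(1+qL)^{-1}.
\]
The first bound now follows from Lemma \ref{smooth}.

Finally, suppose that $S(\e)\le\rho b$. Since $x+1\le(x+y_i+1)N$ whenever $x+y_i\ge0$,
\[
\sum_{x,y}(x+1)D(x,y)\le S(\e)\,\Q[N^2e^{s_0N}]\le\rho\kappa .
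\]
Put $\hat U=\sum_nz^nU_n$. Each piece has width at least one, so $\hat U\le\sum_iz^i(P+D)^i\le R_z$. Also $\sum_nnz^nU_n=\hat U\big(\sum_kkz^kK_k\big)\hat U$ and $1\le\hat U(x,x)\le\|\hat U\ee_x\|^2$. Take $z=L/(L+1)$. By Lemma \ref{pert}, \eqref{l2} and \eqref{ell},
\[
\sum_{n\le L}(n+1)U_n(x,x)\le e(1+M)\|R_z\ee_x\|^2\le\frac{C(x+1)^2L^2}{(1-\rho)^2(1+qL)^{3/2}} .
\]
Lemma \ref{smooth} gives the second bound.
\end{proof}

Next we pass from crossings to arbitrary paths.

\begin{lemma}\label{red}
Suppose that $\sup_j\e_j\le s_0$, and that $U_n(x,y)\le C_*(x+1)(y+1)(1+qn)^{-\nu}$ for all $n,x,y\ge0$, where $0\le\nu\le3/2$. Then $\cZ_L^{\Phi,+}\le CC_*e^{\beta-mL}(1+qL)^{-\nu}$.
\end{lemma}

\begin{proof}
In case (I) we split the path at extreme points, as in \cite{HW}. Its first visits to its leftmost and rightmost columns divide it into three parts $\gamma_1,\gamma_2,\gamma_3$. The middle part, reversed if necessary, is a crossing of width $n\ge L$. Its endpoints are determined by $\gamma_1$ and $\gamma_3$, and their heights are at most $|\gamma_1|$ and $|\gamma_3|$. Summing over $\gamma_2$ first and using $m>0$, we get
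\[
\cZ_L^{\Phi,+}\le C_*e^{\beta-mL}(1+qL)^{-\nu}\Big(\sum_{\gamma}(|\gamma|+1)e^{-(\beta-s_0)|\gamma|}\Big)^2 .
\]
The last sum is over all paths from the origin. It is finite because $\beta-s_0>\beta_c$.

In case (II), the decorated paths without a cut contribute at most $Ce^{\beta-mL}e^{-L/2}$, by Lemma \ref{pieces}. Split every other decorated path at its first and last cuts. The two ends are indecomposable; let $J,J'$ be their widths and $N,N'$ their numbers of vertices. The middle is a possibly empty crossing of width $n=L-J-J'$, and its endpoints have heights less than $N$ and $N'$. We have $1+qL\le(1+qn)(1+N)(1+N')$. So the contribution of these paths is at most
\[
C_*e^{\beta-mL}(1+qL)^{-\nu}\Big(\sum We^{mJ+s_0N}(1+N)^{5/2}\Big)^2,
\]
where the sum is over indecomposable decorated paths from the origin. It is bounded by Lemma \ref{pieces}.
\end{proof}

\subsection{Lower bounds}

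\begin{lemma}\label{lower}
We have $\cZ_L\ge ce^{\beta-mL}(1+qL)^{-1/2}$. If $\e=0$, then $U_L(0,0)\ge c(1+qL)^{-3/2}$. In particular $\cZ_L^+\ge ce^{\beta-mL}(1+qL)^{-3/2}$.
\end{lemma}

\begin{proof}
Take independent pieces with law $\Q$. Let $\pi_n(x)$ be the probability that some initial segment of this sequence has total width $n$ and total displacement $x$. Put $\pi_n=\sum_x\pi_n(x)$. Then $\pi_n\ge c$. In case (I) this follows from the renewal theorem and $\pi_n\ge t^n$. In case (II) it follows from $1-\pi_n\le\Q[J-1]=O(\zeta)$.

Such a segment has at most $n$ pieces. Kolmogorov's maximal inequality therefore gives $\sum_{|x|>s}\pi_n(x)\le n\sigma^2/s^2$. By symmetry and the Cauchy--Schwarz inequality,
\[
\pi_{2n}(0)\ge\sum_x\pi_n(x)^2\ge c(1+qn)^{-1/2}.
\]
Since $\pi_{2n+1}(0)\ge t\pi_{2n}(0)$ and $\cZ_L\ge e^{\beta-mL}\pi_L(0)$, the first claim follows.

For the second claim, we first impose the wall on the endpoints of the pieces only. Define $\bar U_n$ by \eqref{U}, using $\bar K_k(x,y)=\Q(J=k,Y=y-x)$ for $x,y\ge0$. Since $\sum_k\bar K_k=P$, the proof of Lemma \ref{Ubound} applies with $D=0$ and gives
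\begin{equation}\label{Ubar}
\bar U_n(x,y)\le C(x+1)(y+1)(1+qn)^{-3/2}.
\end{equation}
For $z<1$, the kernel $\Q[z^J;Y=\cdot\,]$ is a symmetric probability multiplied by a number less than one. So the equality in \eqref{l2} applies to it:
\[
\sum_{i\ge0}(i+1)\Big(\sum_kz^k\bar K_k\Big)^i(0,0)=\sum_nz^n\bar U_n(0,0)\,\sum_nz^n\pi_n(0).
\]
Only $i\le L$ contribute to the coefficient of $z^L$ on the left. Hence
\[
(L+1)\bar U_L(0,0)\ge\sum_{k\le L}\bar U_k(0,0)\,\pi_{L-k}(0).
\]
Requiring $Y=0$ for the first $k$ pieces gives $\bar U_k(0,0)\ge\pi_k-k\sigma^2$. As in the proof of \eqref{low}, we conclude that $\bar U_L(0,0)\ge c(1+qL)^{-3/2}$.

Now fix an integer $r\ge0$. If a sequence counted in $\bar U_L(0,0)$ goes below height $-r$, it contains a piece with $\Delta>r$ whose endpoints have heights in $[0,N)$. By \eqref{Ubar}, the total weight of such sequences is at most
\[
C\,\Q\Big[N^3\!\!\sum_{i+i'=L-J}\!\!(1+qi)^{-3/2}(1+qi')^{-3/2};\ \Delta>r\Big]\le\frac{C\,\Q[N^5;\Delta>r]}{q\,(1+qL)^{3/2}} .
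\]
This is at most $\frac12\bar U_L(0,0)$ for a suitable $r$. In case (I), take $r$ large. In case (II), take $r=0$, since $\Q[N^5;\Delta>0]=O(q^2)$. Raise the remaining sequences by $r$ and attach a vertical segment at each end. This gives $U_{L+2}(0,0)\ge\frac12t^2q^{2r}\,\bar U_L(0,0)$. For $L\le2$, use $U_L(0,0)\ge t^L$.
\end{proof}

\subsection{Proof of Theorem \ref{th4}}
Parts ii) and iii) follow from Lemmas \ref{Ubound}, \ref{red} and \ref{lower}. The asymptotics of $a$ and $b$ were obtained after \eqref{ab}. It remains to prove i).

Lemmas \ref{Ubound} and \ref{red} with $\e=0$ give $\cZ_L^+\le Ce^{\beta-mL}$. Keeping only the crossings whose first and last pieces are single undecorated vertices, we get $\E^+_L[e^\Phi]\ge cU_{L-2}(0,0)$. So it suffices to bound
\[
F=\lim_{L\to\infty}L^{-1}\log U_L(0,0)
\]
from below. The limit exists by supermultiplicativity, and $F\ge0$ by Lemma \ref{lower}. We may assume that $F<\infty$. For $z<e^{-F}$, the irreducible matrix $\hat K=\sum_kz^kK_k$ satisfies $\sum_i\hat K^i(0,0)=\sum_Lz^LU_L(0,0)<\infty$. So $\|\hat K\|\le1$ by \eqref{PF}.

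Let $f$ be a test function. To bound $\la f,\hat Kf\ra$ from below, keep the reward only for the piece that is a single undecorated vertex. If $f(x)f(x+Y)\ne0$ and $x+\omega$ violates the wall, then $\Delta>0$ and $x,x+Y\in[0,N)$. For a given $\omega$ there are at most $N$ such $x$, and each has $f(x)f(x+Y)\le N\|\nabla f\|^2$. Therefore
\[
\|f\|^2\ge\la f,\hat Kf\ra\ge zt\sum_j\e_jf(j)^2+\la f,Pf\ra-\Q[1-z^J]\,\|f\|^2-\Q[N^2;\Delta>0]\,\|\nabla f\|^2 .
\]
Let $z\uparrow e^{-F}$. By \eqref{forms} and \eqref{ab},
\[
e^{-F}\,t\sum_j\e_jf(j)^2\le ta\,\|\nabla f\|^2+F\,\Q[J]\,\|f\|^2 .
\]
If $F=0$, this says that $H(\e)\le a$, which proves the first claim. For the second, take $f(j)=\min\{j+1,2d+1-j\}$ for $0\le j\le2d$. Then $\|\nabla f\|^2=2(d+1)$ and $\|f\|^2\le(d+1)^3$. So either $F\ge\log2$ or $F\ge ta/(\Q[J](d+1)^2)$. Since $a\ge q$, the claim follows. \qed

\appendix
\section{}\label{A}

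Here we prove Lemma \ref{pieces}.

\smallskip\noindent\emph{Case (I).} Adding a horizontal edge before its first vertex turns a piece of width $J$ with $N$ vertices into an irreducible bridge of span $J$ with $N$ edges. This is a bijection. Put
\[
\Sigma(\beta,m)=\sum_{\text{pieces}}e^{-\beta N+mJ}.
\]
We use the separation of masses for irreducible bridges, due to Chayes and Chayes \cite{CC}; see also \cite[Sections 4.1--4.3]{MS}. It states that for every $\beta>\beta_c$ there are $m'>m>0$ with $\Sigma(\beta,m)=1$ and $\Sigma(\beta,m')<\infty$. Also $\Sigma(\beta',0)<\infty$ for every $\beta'\in(\beta_c,\beta)$. By H\"older's inequality, $\Sigma$ is finite on the segment joining $(\beta,m')$ and $(\beta',0)$. This segment contains a point $(\beta-\eta,m)$ with $\eta>0$.

\smallskip\noindent\emph{Case (II).} Consider an indecomposable decorated path, and put $k=N-J$. Each of the $J-1$ vertical lines between its first and last columns is crossed an odd number of times. At most $k/2$ of them are crossed more than once, and each of the others is crossed by a rectangle. Hence $N\le1+2k+\sum_{A\in\cA}d(A)$. Let $q_*=10^{-4}$. For any $\delta_*>0$,
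\[
W_*:=q_*^k\prod_{A\in\cA}4d(A)^2\delta_*^{d(A)}\le100^{1-N}\prod_{A\in\cA}4d(A)^2(100\delta_*)^{d(A)} .
\]
A given vertex lies in at most $2d^3$ rectangles with $d(A)=d$. So if $\delta_*$ is a small absolute constant, the sum of the last product over all families $\cA$ is at most $e^N$. There are at most $4^N$ paths with $N$ vertices, and $4e^2<100$. Thus $\sum W_*e^N\le C$. For $q\le q_*$ and $\delta\le\delta_*$,
\begin{equation}\label{scal}
Wq^{-J}\le(q/q_*)^k(\delta/\delta_*)^{\#\cA}\,W_* .
\end{equation}

The sum of $We^{mJ}$ over pieces is therefore finite and continuous for $e^m\le1/q$. It is at least $1$ at $e^m=1/q$, and it tends to $0$ as $m\to-\infty$. So it equals $1$ for some $m$ with $qe^m\le1$, and then $We^{mJ}\le Wq^{-J}$.

The only undecorated piece with $k=0$ is the single vertex, which has probability $qe^m$. The only undecorated pieces with $k=1$ are the two vertical edges, each with probability $q^2e^m$. All the remaining claims now follow from \eqref{scal}. \qed

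\section{}\label{B}

The next lemma converts averaged bounds into pointwise ones. It replaces the monotonicity of $T^n(0,0)$ used for random walks.

\begin{lemma}\label{smooth}
Let $(K_k)_{k\ge1}$ be symmetric matrices with non-negative entries. Suppose that $\|\sum_kK_k\|\le1$ and $\sum_kk^3\|K_k\|\le M$, where $M\ge1$. Define $U_n$ by \eqref{U}. Then $\|U_n\|\le1$. Suppose moreover that, for some $C_*\ge1$, $q\in(0,1]$ and $\nu\in[0,2]$,
\[
\sum_{n\le L}(n+1)U_n(x,x)\le C_*(x+1)^2L^2(1+qL)^{-\nu}\qquad\text{for all }x\ge0,\ L\ge1 .
\]
Then $U_L(x,y)\le72M^3C_*(x+1)(y+1)(1+qL)^{-\nu}$ for all $x,y,L\ge0$.
\end{lemma}

\begin{proof}
The matrices $U_n$ are symmetric. They satisfy $U_nU_{n'}\le U_{n+n'}$ and $U_n\le\sum_{i\le n}K^i$, where $K=\sum_kK_k$. Hence $\|U_n\|^l=\|U_n^l\|\le nl+1$ for every $l$, and so $\|U_n\|\le1$.

For $0\le s<L$, single out in \eqref{U} the factor at which the partial sums first exceed $s$:
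\begin{equation}\label{split}
U_L=\sum_{0\le i\le s<i+k\le L}U_iK_kU_{L-i-k}.
\end{equation}
Put $\xi_i(x)=\|U_i\ee_x\|$ and $\mu_l=\sum_{k>l}\|K_k\|$. Then $\xi_i(x)^2\le U_{2i}(x,x)$ and $\sum_{l\ge0}(l+1)\mu_l\le M$. By \eqref{split} and symmetry, $\xi_L(x)\le\sum_{i\le s}\mu_{s-i}\xi_i(x)$. The Cauchy--Schwarz inequality gives
\[
\xi_L(x)^2\le M\sum_{i\le s}\mu_{s-i}\,U_{2i}(x,x).
\]
Multiply by $s+1$, use $s+1\le(i+1)(s-i+1)$, and sum over $s<L$. This yields
\[
\xi_L(x)^2\le\frac{2M^2}{L^2}\sum_{i<L}(i+1)U_{2i}(x,x)\le8M^2C_*(x+1)^2(1+qL)^{-\nu}.
\]
The final bound also holds for $L=0$.

Now take $s=\lfloor L/2\rfloor$ in \eqref{split}. For each $k$ there are at most $k$ values of $i$. Both $n=i$ and $n=L-i-k$ satisfy $n\ge L/2-k$, and hence $1+qL\le3k(1+qn)$. Therefore
\[
U_L(x,y)\le\sum_{i,k}\xi_i(x)\,\|K_k\|\,\xi_{L-i-k}(y)\le\frac{8M^2C_*(x+1)(y+1)}{(1+qL)^{\nu}}\sum_kk\,(3k)^2\|K_k\| ,
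\]
which proves the lemma.
\end{proof}

\end{document}
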